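# Exact thresholds and arbitrary transitions between spiking, bursting and silent regimes in the memristive Rulkov neuronal model

Claude

*Autonomous unpublished manuscript*

## Abstract

The memristive Rulkov model of Moreno, Nieto and Sanjuán feeds the last $m$ values of the voltage back through a sigmoid of scale $\tau$. Simulations and a mean-value argument suggest one bifurcation at $m\approx2\tau$, near which the neuron switches chaotically between regimes. Here we analyze the full $(m+2)$-dimensional map rigorously, mainly for a small slow rate $\mu$. The bifurcation splits: stable silence and tonic spiking appear at different thresholds, both strictly above $m=2\tau$, and we give formulas for them. Just above $m=2\tau$ there is a window in which *every* sequence of interspike intervals between $C\ln(1/\mu)$ and $c/\mu$ is produced by some initial voltage. Spiking, bursting and silent episodes therefore occur in any prescribed order. They coexist with a number of stable spiking regimes that is unbounded as $\mu\to0$. The topological entropy is also positive for every $m\le2\tau$. At $m=2\tau$, bursts of any size up to order $m^2$ follow one another in any order, separated by silences of order $\mu^{-3}$.

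## 1. Introduction

Map-based neurons reproduce much of the behavior of Hodgkin–Huxley-type equations with very few variables [1]. The discontinuous map of Rulkov [2] is a standard example, with silent, spiking and bursting regimes selected by two parameters. Shilnikov and Rulkov [3] traced its chaos, by geometric and numerical arguments, to canards, which are orbits that follow the repelling branch of slow motion. Proofs of chaos are known for other neurons. They include Terman's horseshoes for bursting flows [4,5], reductions to interval maps [6,7], and snap-back repellers for the smooth Rulkov map and its couplings [8,9].

Recently, Moreno, Nieto and Sanjuán [10] replaced the parameter $\sigma$ of Ref. [2] by a memristive function with finite memory. They reported bursting for $m<2\tau$, spiking or silence for $m>2\tau$, and chaotic switching for $m\approx2\tau$. Their threshold comes from replacing the stored voltages by their mean, and their evidence for chaos is numerical. We know of no rigorous analysis of this model.

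In this work we keep the memory exactly. We obtain separate thresholds for the two stable regimes, and we prove chaotic switching in a much stronger form than was observed. We use Rulkov's description of the fast map [2], the canard mechanism of Ref. [3], and a nested-arc construction of Conley–Moser type [11]. The weighted memory sum in Eq. (3) is a discrete analogue of a familiar device for delay equations [12]. The main new step is an explicit computation of how the memory of one spike returns the orbit to the repelling branch.

Section 2 describes the model and defines the thresholds. Section 3 proves a transition lemma and applies it prior to, after and at the bifurcation. Section 4 collects the conclusions and the limits of the results.

## 2. Overview of the memristive Rulkov model

The model of Ref. [10] is
$$
x_{n+1}=f(x_n,y_n),\qquad y_{n+1}=y_n-\mu(x_n+1-\sigma_n),\qquad \sigma_n=\tanh\Big(\frac1{2\tau}\sum_{j=1}^m(x_{n-j}+1)\Big).\tag{1}
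$$
Here $f=\alpha/(1-x)+y$ for $x\le0$, $f=\alpha+y$ for $0<x<\alpha+y$, and $f=-1$ otherwise. We fix $\alpha>4$, the range in which the original map bursts, and take $m\ge2$. Put
$$
u=x+1,\quad v=y+1+\frac\alpha2,\quad A=\frac\alpha2,\quad\lambda=\frac\alpha4,\quad a=\sqrt\alpha-2,\quad\kappa=\frac m{2\tau},\quad g(u)=\frac{Au}{2-u}.
$$
Then $g(1)=A$, $g'(0)=\lambda>1$ and $g'(-a)=1$. With $\bar u_n=\frac1m\sum_{j=1}^mu_{n-j}$, the model becomes
$$
u_{n+1}=\begin{cases}0,&u_n>1\text{ and }u_n\ge A+v_n,\\ g(\min\{u_n,1\})+v_n,&\text{otherwise},\end{cases}
\qquad v_{n+1}=v_n-\mu(u_n-\tanh\kappa\bar u_n).\tag{2}
$$
The state is $(u_n,v_n,u_{n-1},\dots,u_{n-m})$. The start-up value $z_0=0$ of Ref. [10] corresponds to a zero history.

When the first case of Eq. (2) applies, we say that a *spike* occurs at time $n+1$. If $u_n>1$, then $v_{n+1}<v_n$, so a spike occurs within two steps. An orbit is *tonic* if it spikes infinitely often and eventually satisfies $x_n\ge-1$, that is, it stops falling below the reset level.

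Let $\phi(s)=s-\tanh\kappa s$. Direct subtraction gives an exact balance law:
$$
W_n=v_n+\mu\sum_{j=1}^m\frac{m+1-j}m\,u_{n-j}\qquad\text{satisfies}\qquad W_{n+1}-W_n=-\mu\,\phi(\bar u_n).\tag{3}
$$
The mean-value argument of Ref. [10] amounts to exchanging $\phi$ with the time average. The window found below arises because they do not commute.

For $\mu=0$ and $v=0$, the reset lands on the repelling fixed point $u=0$. The resulting homoclinic spikes are labelled by a phase $\theta\in[1,A]$:
$$
U_n=0\ \ (n\ge0),\qquad U_{-1}=A,\qquad U_{-2-j}=g^{-j}(\theta)=\Big(\frac{\lambda^j}\theta+\frac{\lambda^j-1}{2\lambda-2}\Big)^{-1}\ \ (j\ge0).\tag{4}
$$
Let $\bar U_n$ be their moving averages and let $\hat\sigma_n=\tanh\kappa\bar U_n$, which vanishes for $n\ge m$. Define
$$
S=\sum_nU_n,\qquad D=\sum_n(U_n-\hat\sigma_n)=\sum_n\phi(\bar U_n),\qquad w_{\rm out}=\sum_{n\ge0}(1-\lambda^{-n-1})\hat\sigma_n,
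$$
$$
w_{\rm in}=D+w_{\rm out}=\sum_{n<0}(U_n-\hat\sigma_n)-\sum_{n\ge0}\lambda^{-n-1}\hat\sigma_n.\tag{5}
$$
The series converge geometrically, also for complex $\theta$ near $[1,A]$, so these functions of $\theta$ are analytic. Moreover, $w_{\rm out}>0$ and $w_{\rm out}'>0$.

The profile for $\theta=A$ is the profile for $\theta=1$ with one more entry $A$ appended. Thus $S_-:=S(1)$ and $S_+:=S(A)=S_-+A$ are the extreme values of $S$.

For fixed $\theta$, the function $D$ is positive at $\kappa=1$ and decreases strictly to $-\infty$ as $\kappa\to\infty$. Let $\kappa_-$ and $\kappa_+$ be its zeros for $\theta=1$ and $\theta=A$.

**Lemma 1.** *For every $m$ we have $1<\kappa_-<\kappa_+$. Moreover, $m^2(\kappa_\pm-1)\to S_\pm^2/3$ as $m\to\infty$.*

*Proof.* Take $\kappa=\kappa_-$ and let $c_k=\sum_{j=1}^kU_{-j}(1)$. Comparing the two profiles gives
$$
D(A)-D(1)=\sum_{k=0}^{m-1}\Big[\phi\Big(\frac{c_k+A}m\Big)-\phi\Big(\frac{c_k}m\Big)\Big]\ge\frac Am\sum_{k=0}^{m-1}e_k,
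$$
where $e_k$ is the slope of the chord of $\phi$ over $[c_k/m,c_{k+1}/m]$. The inequality holds because $\phi$ is convex on $[0,\infty)$ and $c_{k+1}-c_k\le A$.

The largest $\bar U_n(1)$ is $c_m/m$. Since $D(1)=0$ and $\phi(s)/s$ increases strictly, we have $\phi(c_m/m)>0$. Hence $\sum_ke_kU_{-k-1}(1)=m\,\phi(c_m/m)>0$. The $e_k$ increase and the $U_{-k-1}(1)$ decrease, so Chebyshev's sum inequality gives $\sum_ke_k>0$. Thus $D(A)>0$, which means $\kappa_+>\kappa_-$.

Finally, $\sum\bar U_n=S$, $\bar U_n\le S/m$ and $m^2\sum\bar U_n^3\to S^3$. For $\kappa=1+\beta/m^2$, Taylor expansion of $\phi$ gives $m^2D\to S(S^2/3-\beta)$, and the limits follow. ∎

For $\alpha=5$ we have $S_-=\frac52+\sum_{j\ge0}\big(3(5/4)^j-2\big)^{-1}\approx5.516$. For large $m$, the window $\kappa_-<\kappa<\kappa_+$ is then approximately
$$
10.1<m(m-2\tau)<21.4 .
$$

## 3. Dynamics of the memristive Rulkov model

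Our chaotic orbits wait on the repelling branch near $x=-1$, fire a spike, and land on that branch again. While they wait, $w=v/\mu$ follows the flow $\Phi_t$ of $dw/dt=F(w)$ in the slow time $t=\nu n$, where
$$
\nu=\mu,\quad F(w)=\frac{(1-\kappa)w}{\lambda-1}\quad(\kappa\ne1),\qquad\qquad\nu=\mu^3,\quad F(w)=\frac{w^3}{3(\lambda-1)^3}\quad(\kappa=1).
$$
A spike then replaces $w$ by $\Psi(w)=w_{\rm out}(w_{\rm in}^{-1}(w))$.

To make this precise, fix $m$, $\kappa$ and three compact intervals:

- $J\subset(1,A)$, on which $w_{\rm in}'>0$;
- $H\subset(0,\infty)$;
- $I\subset H$, lying in the interior of $w_{\rm in}(J)$.

Set $\rho=g'(-a/2)\in(1,\lambda)$, $K=\max H+(1+\kappa)S_++3$ and $R=2K/(\rho-1)$. An *$\eta$-arc* is a $C^1$ curve of states, parametrized by $u_0\in[-R\mu,R\mu]$, on which
$$
|dv_0/du_0|\le\eta,\qquad|u_{-j}|\le2R\mu,\qquad|du_{-j}/du_0|\le1\qquad(1\le j\le m).
$$
Its *level* is the value of $v_0/\mu$ at $u_0=0$. A zero history with constant $v_0=\mu w$ gives an $\eta$-arc of level $w$.

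**Lemma 2 (transition lemma).** *Given $\delta,t_*>0$, there are $\eta,C,\mu_0>0$ and an integer $L$ such that the following holds for $\mu<\mu_0$. Take an $\eta$-arc of level $w$ and an integer $T\ge C\ln(1/\mu)$. Suppose that $t=\nu T\le t_*$, that $\Phi_{[0,t]}(w)\subset H$ and that $\Phi_t(w)\in I$. Then there is a closed subarc such that:*

1. *its orbits spike at time $T$ and at no other time in $[1,T+L]$;*
2. *$u_n=O(\mu)$ on $[0,T+L]$, except during the $O(\ln(1/\mu))$ steps before the spike;*
3. *its image at time $T+L$ is an $\eta$-arc whose level is within $\delta$ of $\Psi(\Phi_t(w))$.*

*Proof.* We choose $\eta$ small, then $L$ large, then $\mu_0$ small. All estimates are uniform in the arc and in $T$. The term $o(1)$ refers to $\mu\to0$. The constants in $O(\eta)$ and $O(\lambda^{-L})$ are independent of $\eta$ and $L$.

*Step 1: selecting the spike time.* Extend $g$ from $[-a/2,1]$ to a $C^1$ function $G$ on $\mathbb R$ with $G'\ge\rho$. Take a $C^1$ function $\chi$ with $|\chi|\le K\mu$, $0\le\chi'\le1$, and $\chi(v)=v$ for $|v|\le(K-1)\mu$. Up to time $T-2$, replace the first equation in (2) by
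$$
u_{n+1}=G(u_n)+\chi(v_n).
$$
We will check that this changes nothing on the selected subarc.

Write a dot for $d/du_0$, and put $\rho_1=(1+\rho)/2$ and $C_1=(1+\kappa)/(\rho_1-1)$. If $\eta+C_1\mu\le\rho-\rho_1$, induction gives
$$
\dot u_{n+1}\ge\rho_1\dot u_n,\qquad|\dot v_n|\le\eta+C_1\mu\,\dot u_n.\tag{6}
$$
Indeed, the hypothesis implies $|\dot u_{n-j}|\le\dot u_n$, so $|\dot v_{n+1}-\dot v_n|\le\mu(1+\kappa)\dot u_n$. These increments sum geometrically, and $\dot u_{n+1}\ge\rho\dot u_n-|\dot v_n|$.

Let $n_0=\lceil2\ln(1/\mu)/\ln\rho_1\rceil$ and require $T\ge3n_0+2$. At the ends of the arc, $u_n$ keeps its sign and $|u_n|\ge\rho^nR\mu/2$. Hence $\theta=u_{T-2}$ increases along the arc from a negative value to a value above $A$.

Keep the subarc on which $\theta\in J$, and write a prime for $d/d\theta$. The map $G^{-1}$ contracts by the factor $1/\rho$, and $\dot u_{T-2}\ge\mu^{-2}$. Backward iteration and Eq. (6) therefore give
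$$
u_n=U_{n-T}(\theta)+O(\mu),\qquad0<u_n'\le\rho_1^{\,n-T+2},\qquad v_n'=O(\mu)\qquad(0\le n\le T-2).\tag{7}
$$
In particular, $-a/2<u_n<1$ for $n<T-2$, so $G(u_n)=g(u_n)$.

*Step 2: the silent phase.* For $n\le T-2-n_0$, Eq. (7) gives $u_n=O(\mu)$, and hence $v_{n+1}-v_n=O(\mu^2)$. Thus $r_n=u_n+\chi(v_n)/(\lambda-1)$ satisfies $r_{n+1}=\lambda r_n+O(\mu^2)$. Iterating backward yields $r_n=O(\mu^2)$ for $n\le n_1:=T-2-2n_0$.

Put $\omega_n=W_n/\mu$, which equals $v_n/\mu+O(\mu)$ for $n\le n_1$. As long as $\omega_n$ stays near $H$, the cutoff is inactive. For $m\le n\le n_1$ we then have $\bar u_n=-\mu\omega_n/(\lambda-1)+O(\mu^2)$. Inserting this in Eq. (3) gives, in both cases $\kappa\neq1$ and $\kappa=1$,
$$
\omega_{n+1}-\omega_n=\nu\big(F(\omega_n)+O(\mu)\big).
$$
Also $\omega_m=w+O(\eta)+o(1)$. By Gronwall's inequality, $\omega_n$ does stay near $H$, and
$$
\tilde w(\theta):=v_{n_1}/\mu=\Phi_t(w)+O(\eta)+o(1),\qquad\tilde w'=o(1).\tag{8}
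$$
The second estimate holds because Eq. (6) gives $|v_{n_1}'|\le\eta\mu^2+C_1\mu\rho_1^{-2n_0}$.

*Step 3: the spike.* Between times $n_1$ and $T-2$, Eq. (7) shows that $v_n/\mu$ changes by at most $(1+\kappa)S_++o(1)$. So the cutoff is never active, and the orbit solves Eq. (2). Since $1<\theta<A+v_{T-2}$, we get $u_{T-1}=A+v_{T-2}$ and a spike at time $T$.

For each fixed $j\ge1$ we have $u_{T-j}\to U_{-j}$ in $C^1(J)$. This follows from Eq. (7) and the relation $u_n'=(u_{n+1}'-v_n')/g'(u_n)$. Now sum the equation for $v$ from $n_1$ to $T-1$. The errors in the values total $O(\mu\ln(1/\mu))$, and Eq. (7) dominates the derivatives by a geometric series. Therefore
$$
v_T/\mu=\tilde w-\sum_{n<0}(U_n-\hat\sigma_n)+o(1)\qquad\text{in }C^1(J).\tag{9}
$$

*Step 4: the return.* For $0\le n\le L$ we have $u_{T+n}=O(\mu)$ and $\sigma_{T+n}=\hat\sigma_n+o(1)$ in $C^1(J)$. Hence $E_n=\big((\lambda-1)u_{T+n}+v_{T+n}\big)/\mu$ satisfies
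$$
E_{n+1}=\lambda E_n+\hat\sigma_n+o(1),\qquad E_0=v_T/\mu .
$$
By Eqs. (5) and (9), for $m\le n\le L$ we obtain, in $C^1(J)$,
$$
\frac{v_{T+n}}\mu=V+o(1),\qquad\frac{u_{T+n}}\mu=\frac{\lambda^n\big(\tilde w-w_{\rm in}(\theta)\big)-V}{\lambda-1}+o(1),\qquad V:=\tilde w-D(\theta).\tag{10}
$$
By Eq. (8), $\tilde w-w_{\rm in}$ changes sign on $J$, and its derivative is negative and bounded away from zero. For large $L\ge2m$, the function $\xi=u_{T+L}/\mu$ is thus strictly monotone in $\theta$ and covers $[-R,R]$.

Keep the part where $|\xi|\le R$. There $w_{\rm in}(\theta)=\tilde w+O(\lambda^{-L})$, so
$$
V=\Psi(\Phi_t(w))+O(\eta)+O(\lambda^{-L})+o(1).
$$
Equation (10) also gives $dv_{T+L}/du_{T+L}=O(\lambda^{-L})$ and $du_{T+L-j}/du_{T+L}=\lambda^{-j}+O(\lambda^{-L})$. Finally, up to $o(1)$, $u_{T+L-j}/\mu$ is a convex combination of $\xi$ and $-V/(\lambda-1)$, both of which lie in $[-R,R]$. The image is therefore an $\eta$-arc of the required level. ∎

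Repeated use of Lemma 2 produces nested closed subarcs of the initial arc. A point in their intersection has the successive interspike intervals $T+L$ that were chosen.

These orbits are bounded. They also stay a positive distance from the discontinuity $u=A+v$, because $\theta\le\max J<A$ and $u-A-v\ge\mu(\min J-1)$ at the top of a spike. On the closure of their union, both the map and the indicator of a spike are continuous. The topological entropy on this compact forward-invariant set is thus at least the exponential growth rate of the number of distinct spike trains. We use *entropy* in this sense.

### 3.1. Dynamics prior to the bifurcation

**Theorem 1.** *Let $m\le2\tau$.*

*(a) For every $\mu>0$, each orbit either converges to $(u,v)=(0,0)$, or has both $x_n<-1$ and $x_n>-1$ infinitely often. In particular, no orbit is tonic.*

*(b) Let $N\ge1$ be an integer with $(N-1)D(A)<w_{\rm in}(A)-w_{\rm in}(1)$. There are $c,C,\mu_0>0$ such that the following holds for $\mu<\mu_0$. Prescribe any sequence of bursts of $1$ to $N$ spikes each, with arbitrary integer intervals in $[C\ln(1/\mu),c/\nu]$ inside the bursts. Some orbit fires exactly these bursts, separated by silences with lengths in $[2c/\nu,C/\nu]$. The entropy is positive.*

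The choice $N=1$ is always admissible, as the proof shows.

*Proof.* (a) For $\kappa\le1$, the function $\phi$ is odd and strictly increasing.

Suppose that eventually $u_n\ge0$. By Eq. (3), $W_n$ is eventually nonincreasing. At a late spike time $r$ we have $W_r\ge v_r=u_{r+1}\ge0$. If the spikes stop instead, then eventually $W_n\ge v_n=u_{n+1}-g(u_n)\ge-A$. In both cases $W_n$ converges. So $\bar u_n\to0$, and then $u_n\to0$ and $v_n\to0$.

Suppose that eventually $u_n\le0$. Then $W_n$ is nondecreasing and $W_n\le v_n=u_{n+1}-g(u_n)\le A$, with the same conclusion.

(b) Here $D>0$ and $D'=\sum\phi'(\bar U_n)\bar U_n'>0$. Hence $w_{\rm in}'>0$ on $[1,A]$ and $w-D(A)\le\Psi(w)<w$. If $w_*$ is slightly below $w_{\rm in}(A)$, the points $w_*,\Psi(w_*),\dots,\Psi^{N-1}(w_*)$ all lie in $(w_{\rm in}(1),w_{\rm in}(A))$.

Choose $J$ and $I$ so that these points are interior to $I$. Choose $H\supset I$ containing $[\Psi^N(w_*),w_*]$ in its interior. Since $F>0$, there are times $0<t_1<\dots<t_N$ with $\Phi_{t_k}(\Psi^k(w_*))=w_*$. Take $t_*=t_N+1$, and take $\delta$ and $c$ small.

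Start from an arc of level $w_*$. Launch the first spike of each burst with $|\Phi_t(w)-w_*|\le\delta$, and launch the others at the prescribed times, for which $t\le c$. The maps $\Psi$ and $\Phi_t$ are Lipschitz. So Lemma 2 applies each time, and after a burst of $k$ spikes the level is $\Psi^k(w_*)+O(\delta+c)$.

We can therefore choose the next $T$, with $\nu T=t_k+O(\delta+c)$, so that $\Phi_{\nu T}$ brings this level within $\delta$ of $w_*$. This closes the induction. For small $\mu$, at least two values of $T$ qualify each time. That gives $2^j$ distinct trains of $j$ bursts within a time proportional to $j$, so the entropy is positive. ∎

### 3.2. Dynamics after the bifurcation

The equilibria satisfy $u=\tanh\kappa u$. They are $u=0$ and, for $\kappa>1$, a pair $u=\pm s$ with $\kappa=\operatorname{artanh}(s)/s$. Rulkov's excitation threshold $u=-a$ [2] suggests the value
$$
\kappa_{\rm sil}=\frac{\operatorname{artanh}(\sqrt\alpha-2)}{\sqrt\alpha-2}\quad(4<\alpha<9),\qquad\kappa_{\rm sil}=\infty\quad(\alpha\ge9).
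$$
We show that it is correct, uniformly in the memory length.

**Theorem 2.** *Let $p=g'(u)$ at an equilibrium. For every $m$, the equilibrium is unstable if $p\ge1+2\sqrt\mu$. It is asymptotically stable if $p<1$ and $(1-p)^2\ge\mu(3-p)$. Consequently, for $\kappa\ne\kappa_{\rm sil}$ and $\mu<\mu_0(\alpha,\kappa)$, a stable silent equilibrium exists if and only if $\kappa>\kappa_{\rm sil}$.*

*Proof.* The multipliers solve $Q(z)=\mu qB(z)$, where
$$
Q(z)=(z-p)(z-1)+\mu,\qquad q=\kappa(1-u^2)>0,\qquad B(z)=\frac1m\sum_{j=1}^mz^{-j}.
$$
If $p\ge1+2\sqrt\mu$, then $Q-\mu qB$ is negative at $z=(1+p)/2$ and positive for large $z$. So there is a multiplier larger than $1$.

Under the second hypothesis, the equilibrium is $u=-s$, where $q<1$ by concavity. Since $Q(\pm1)>0$ and $0<p+\mu<1$, both zeros of $Q$ lie in the open unit disc. For $|z|=1$ and $b=\operatorname{Re}z$,
$$
|Q(z)|^2-\mu^2=2(1-b)\big[\,|z-p|^2-\mu(2b+1-p)\big]\ge0.
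$$
Thus $|Q|\ge\mu>|\mu qB|$ on the circle. Rouché's theorem, applied after multiplication by $z^m$, puts all $m+2$ multipliers inside it.

Finally, $p\ge\lambda$ at $u=0$ and $u=s$. At $u=-s$, the sign of $1-p$ is that of $s-a$. ∎

For $\alpha=5$ we get $\kappa_{\rm sil}\approx1.019$. At the value $\mu=0.001$ of Ref. [10], and for every $m$, Theorem 2 shows that all equilibria are unstable for $\kappa\le1.009$ and that the silent one is stable for $\kappa\ge1.03$.

Spiking has a different threshold.

**Theorem 3.**

*(a) If $\kappa>\kappa_-$ and $\mu$ is small, a nonempty open set of initial states has tonic orbits.*

*(b) If $\kappa_-<\kappa<\kappa_+$, then for each large $P$ and all $\mu<\mu_0(P)$ there is a nonempty open set of tonic orbits whose interspike intervals all equal $P$.*

*(c) For each $\beta<S_-^2/3$ there are $m_0$ and $\mu_0$ such that no tonic orbit exists if $m\ge m_0$, $\mu<\mu_0$ and $\kappa\le1+\beta/m^2$.*

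By Lemma 1, parts (a) and (c) locate the onset of tonic spiking at $m(m-2\tau)\to S_-^2/3$, as $\mu\to0$ and then $m\to\infty$.

*Proof of (a) and (b).* Freeze $v>0$. The fast orbit of $u=0$ is then periodic. Call $v$ *regular* if this orbit avoids $u=1$, and let $\mathcal D(v)$ be the sum of $u_n-\tanh\kappa\bar u_n$ over one period.

Suppose that $v_1<v_2$ are regular and that $\mathcal D(v_1)<0<\mathcal D(v_2)$. We claim that, for small $\varepsilon$ and then small $\mu$, every orbit with $0<u_0<1$ and $v_1<v_0<v_2$ keeps $v_n$ in $[v_1-\varepsilon,v_2+\varepsilon]$.

While $v_n$ is in this interval, $u_n$ is nonnegative and bounded, the interspike intervals are bounded, and $v_n$ moves by $O(\mu)$ per step. While $v_n$ is within $\varepsilon$ of $v_i$, regularity makes the orbit follow the frozen cycle within $O(\varepsilon)$, from the first spike on. After $m$ further steps, each period changes $v_n$ by $-\mu(\mathcal D(v_i)+O(\varepsilon))$, which points into the interval. So $v_n$ can pass $v_1$ or $v_2$ by only $O(\mu)$. This proves the claim, and all these orbits are tonic.

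For $\theta\in(1,A)$ and $P\ge3$, let $v_P(\theta)$ be the value of $v$ for which the frozen orbit reaches $\theta$ at step $P-2$. It is regular, has period $P$, increases with $\theta$, and is at most $A\lambda^{3-P}$. As $P\to\infty$, the entries preceding a spike converge to those of Eq. (4), and they are dominated by a geometric sequence. Hence $\mathcal D(v_P(\theta))\to D(\theta)$.

If $\kappa>\kappa_-$, then $D(\theta_1)<0$ for some $\theta_1$ near $1$. Take $v_1=v_P(\theta_1)$ with $P$ large, and $v_2=2$. The latter has the cycle $0,2,A+2$, so $\mathcal D(2)>A+1>0$. This proves (a).

If also $\kappa<\kappa_+$, then $D(\theta_2)>0$ for some $\theta_2$ near $A$, and we take $v_2=v_P(\theta_2)$ instead. By monotonicity of the fast map, all interspike intervals equal $P$ when $\varepsilon$ is small. This proves (b).

*Proof of (c).* We may assume $\beta>0$. Fix $S_0$ with $\sqrt{3\beta}<S_0<S_-$, and consider a tonic orbit at late times.

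First, for $L$ large and $\mu$ small, independently of $m$, every spike time $r$ satisfies
$$
u_{r-1}+\dots+u_{r-L}\ge S_0.\tag{11}
$$
Suppose not. Then $v_n$ varies by at most $\mu(S_0+L)$ on this window, and $v_r=u_{r+1}\ge0$. We also have $u_{r-1}\ge A+v_{r-1}$, and $u_n\ge g^{-1}(u_{n+1}-v_n)$ whenever $u_{n+1}>0$. As the $v_n$ tend to zero, these successive lower bounds tend to $U_{-1}(1),U_{-2}(1),\dots$, whose sum exceeds $S_0$. Hence there is $v_*>0$, depending only on $\alpha$ and $S_0$, such that Eq. (11) holds if $v_r\le v_*$.

If $v_r>v_*$, then each step from a value $u_n\le1$ raises $u$ by at least $v_*/2$. So any $\lceil2/v_*\rceil+2$ consecutive entries include one above $1$. For large $L$ this again gives Eq. (11), a contradiction.

Second, after a spike at time $r$ we have $v_n\ge-\mu\sum_{i=r}^{n-1}u_i$. Put $\rho_0=(1+\lambda)/2$. Since $g(u)\ge\lambda u$, induction gives $u_{n+1}\ge\rho_0u_n$ while $u_n\le1$, provided that $\mu\le(\lambda-1)^2/4$. Only the last two entries of an interspike interval can exceed $1$. Its entries before the last $L$ therefore sum to $O(\rho_0^{-L})$.

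Now let $\psi(s)=\phi(s)/s$, an increasing function of $s\ge0$. We have $\psi\ge-\beta/m^2$. For large $m$ we also have $\psi(S_0/m)\ge b/m^2$, where $b=(S_0^2/3-\beta)/2>0$. In the sum $\sum_n\phi(\bar u_n)=\sum_n\bar u_n\psi(\bar u_n)$, the entry $u_i$ has the weight
$$
\frac1m\sum_{n=i+1}^{i+m}\psi(\bar u_n).
$$
If $i$ is one of the last $L$ times before a spike, Eq. (11) gives $\bar u_n\ge S_0/m$ for at least $m-L$ of these $n$. The weight is then at least $b/(2m^2)$ for large $m$, and such entries sum to more than $1$ in each interval. Every other weight is at least $-\beta/m^2$.

Choosing $L$ large and then $m_0$ large, each interspike interval contributes at least $b/(4m^2)$. Truncating the sum affects only the last $m$ entries. Their contribution is bounded below, because $\psi(\bar u_n)>0$ whenever an entry in the average exceeds $m$. By Eq. (3), $W_r\to-\infty$ along the spike times. This contradicts $W_r\ge v_r\ge0$. ∎

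For large $m$ we have $\kappa_+<\kappa_{\rm sil}$. There is thus a range of $\kappa$ with tonic spiking but no stable silent equilibrium, which is absent from the three scenarios of Ref. [10].

### 3.3. Dynamics at the bifurcation

Inside the window, the spikes themselves restore the slow variable. This removes the need for recovery phases and yields our main result.

**Theorem 4.** *Let $\alpha>4$, $m\ge2$ and $\kappa_-<\kappa<\kappa_+$. There are $c,C,\mu_0>0$ such that, for $\mu<\mu_0$, every infinite sequence of integers in*
$$
\big[\,C\ln(1/\mu),\ c/\mu\,\big]
$$
*is the sequence of interspike intervals of some orbit. All these sequences are obtained with $z_0=0$ and one fixed $y_0$, by varying only $x_0$. The entropy is at least $(\ln\ell)/(2\ell)$, where $\ell=\lceil C\ln(1/\mu)\rceil$.*

*Proof.* We have $D(1)<0<D(A)$, and $D$ is analytic. So $D$ changes sign from negative to positive at an isolated zero $\theta_*$. There $D'\ge0$, and hence $w_{\rm in}'=D'+w_{\rm out}'>0$. Also $w_{\rm in}(\theta_*)=w_{\rm out}(\theta_*)>0$.

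Take a small interval $J$ around $\theta_*$, and interior points $\theta_1<\theta_*<\theta_2$ with $D(\theta_1)<0<D(\theta_2)$. Put $I=H=[w_{\rm in}(\theta_1),w_{\rm in}(\theta_2)]$. Since $w_{\rm out}=w_{\rm in}-D$ is increasing,
$$
\Psi(I)=[w_{\rm out}(\theta_1),w_{\rm out}(\theta_2)]\subset\operatorname{int}I .
$$
Choose $\delta$ so that the closed $\delta$-neighborhood $I'$ of $\Psi(I)$ lies in the interior of $I$. Then choose $c$ so that $\Phi_t(I')\subset I$ for $0\le t\le c$.

Lemma 2, with $t_*=c$, now takes an arc with level in $I'$ to another such arc, for every admissible $T\le c/\mu$. Start from an arc with zero history and constant $v_0$, and apply the lemma indefinitely. After enlarging $C$ to absorb $L$, this realizes any prescribed sequence.

The intervals in $[\ell,2\ell)$ alone give $\ell^k$ distinct trains within $2\ell k$ steps after the first spike. This proves the entropy bound. ∎

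To obtain transitions between regimes, use three kinds of episode:

- *Spiking:* any number of equal intervals of length $\ell$.
- *Bursting:* groups of such intervals, separated by gaps of length $\lfloor\mu^{-1/2}\rfloor$.
- *Silence:* one interval of length $\lfloor c/\mu\rfloor$, during almost all of which $x=-1+O(\mu)$.

By Theorem 4, every infinite succession of these episodes occurs. By continuity, each finite initial part occurs for an open set of initial states. By Theorem 3(b), these orbits coexist with arbitrarily many stable spiking regimes of different periods when $\mu$ is small enough.

The value $m=2\tau$ itself lies just below the window. For fixed $\kappa$ and $m\to\infty$, Eq. (5) gives
$$
w_{\rm in}=S+O(1/m)\ \text{ in }C^1,\qquad D\to(1-\kappa)S.\tag{12}
$$
At $\kappa=1$ we have $\phi(s)\le s^3/3$ for $s\ge0$, so $D(A)\le S_+^3/(3m^2)$. Theorem 1(b) then has the following consequence.

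**Corollary.** *At $m=2\tau$ and for $\mu<\mu_0(m)$, bursts with any number of spikes up to*
$$
N=\Big(\frac{3\alpha}{2S_+^3}-o(1)\Big)m^2\qquad(m\to\infty)
$$
*occur in every order, separated by silences whose length is of order $\mu^{-3}$.*

For $\alpha=5$ the coefficient exceeds $0.014$. For fixed $\kappa<1$, the same construction gives a bound $N$ that stays bounded in $m$, and silences of order $\mu^{-1}$. The long episodes at $m=2\tau$ come from the vanishing of the linear term of $\phi$, which makes $W$ nearly conserved.

Chaos also persists well after the bifurcation. For fixed $\kappa>1$ and large $m$, Eq. (12) gives $w_{\rm in}'>0$ and $w_{\rm out}>w_{\rm in}>0$, while $F<0$ on $(0,\infty)$. The flow again carries $\Psi(w_*)$ back to $w_*$. The proof of Theorem 1(b) with $N=1$ therefore gives positive entropy for small $\mu$.

## 4. Conclusions

We have replaced the approximate bifurcation $m\approx2\tau$ of the memristive Rulkov model by thresholds derived from the full map. For small $\mu$, silence becomes stable at $m/2\tau=\kappa_{\rm sil}$, whatever the memory length. Tonic spiking exists above $\kappa_-=1+S_-^2/(3m^2)+o(m^{-2})$, and this threshold is sharp to leading order for long memories.

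Between $\kappa_-$ and $\kappa_+$, the initial voltage alone selects any spike train with intervals between $C\ln(1/\mu)$ and $c/\mu$. Chaos is not confined to this window. It is present for all $m\le2\tau$, and for every fixed ratio $m/2\tau$ once the memory is long enough.

Theorems 1(a) and 2 hold at the parameter values of Ref. [10]. The other theorems require $\mu$ below a bound that we have not made explicit, so they do not certify the particular simulations at $\mu=0.001$. The chaotic orbits are unstable, and we do not claim that they attract typical initial conditions. Nor do we prove that every orbit converges to one of the regimes described. Natural next steps are to obtain estimates uniform in $\mu m$ and to decide when the switching takes place on an attractor.
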